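# The Weil–Steinberg formula by counting isotropic subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiss and Zalesski expressed the product of the Weil and Steinberg characters of a finite linear, unitary or symplectic group as a sum of parabolically induced characters. We give one short proof for all these groups and all $q$. A double count reduces the formula to counting the isotropic subspaces that are stable under a maximal torus, and this count can be made one cyclic factor of the torus at a time.

## 1. Introduction

### The theorem

Let $q$ be a prime power and let $V$ be one of the following finite-dimensional spaces:

* **(L)** a vector space over $k=\mathbb F_q$, with the zero form;
* **(U)** a non-degenerate Hermitian space over $k=\mathbb F_{q^2}$;
* **(S)** a non-degenerate symplectic space over $k=\mathbb F_q$.

Let $G=G(V)$ be its isometry group. "Isotropic" always means totally isotropic, and $n$ is the largest dimension of an isotropic subspace. Thus $G$ is $\mathrm{GL}_n(q)$, $\mathrm U_{2n}(q)$, $\mathrm U_{2n+1}(q)$ or $\mathrm{Sp}_{2n}(q)$. The stabilizer $P_m$ of an isotropic subspace $X$ of dimension $m$ has Levi quotient $\mathrm{GL}_m(k)\times G_{n-m}$, where $G_{n-m}=G(X^\perp/X)$.

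For a general linear or unitary group, $1^-$ denotes the linear character of order $2$ if $q$ is odd, and the trivial character if $q$ is even. We write $\mathrm{St}$ for the Steinberg character and put $\mathrm{St}^-=1^-\cdot\mathrm{St}$.

**The Weil character $\omega$.** Only its values on semisimple elements $g$ matter. In cases (L) and (U), $\omega$ is $1^-$ times Gérardin's Weil character. With $N(g)=\dim_k\ker(g-1)$, its values are, respectively,
$$
\omega(g)=1^-(g)\,q^{N(g)},\qquad \omega(g)=1^-(g)\,(-1)^{\dim V}(-q)^{N(g)} \tag{1}
$$
[G, Corollaries 1.4 and 4.8.2]. In case (S) with $q$ odd, $\omega$ is the character of either Weil representation. In case (S) with $q$ even, it is the Brauer character, extended by zero, of the irreducible module of highest weight $(q-1)\lambda_n$, where $\lambda_n$ is the last fundamental weight.

**The character $\gamma'_G$.** In case (L), this is the Gelfand–Graev character.

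In cases (U) and (S), the dual group $G^*$ is $\mathrm U(V)$ or $\mathrm{SO}_{2n+1}(q)$. Call a semisimple element $s\in G^*$ *admissible* if it has no eigenvalue $(-1)^q$ on the natural module. Note that $(-1)^q=-1$ in $k$. In the orthogonal group the eigenvalues have the form $a_1^{\pm1},\dots,a_n^{\pm1},1$, and the last one is disregarded.

The centralizer of an admissible $s$ in the algebraic group is a product of general linear groups and at most one special orthogonal group, so it is connected. The Lusztig series of $s$ therefore contains a unique regular character $\chi_s$; see (F4) below. The *truncated Gelfand–Graev character* $\gamma'_G$ is the sum of the $\chi_s$ over the admissible classes.

**Theorem** (Hiss–Zalesski [HZ, Theorem 1.2]). *In all three cases, for all $n$ and $q$,*
$$
\omega\cdot \mathrm{St}_G=\sum_{m=0}^{n}\operatorname{Ind}_{P_m}^G\operatorname{Infl}^{P_m}\bigl(\mathrm{St}^-_{\mathrm{GL}_m(k)}\boxtimes\gamma'_{G_{n-m}}\bigr).
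$$

We have made explicit two conventions with which the statement in [HZ] must be read. For unitary groups of odd degree, $G_0$ is $\mathrm U_1(q)$. For even $q$, the forced eigenvalue $1$ in $\mathrm{SO}_{2n+1}(q)$ does not count.

### Previous work

The only proof I know is the original one [HZ, §§2–6]. (The corrigendum to [HZ] concerns a different theorem.) It has three parts.

1. For (U) and (S), the product $\omega\cdot\mathrm{St}$ is expanded in Deligne–Lusztig characters and analysed one Lusztig series at a time. The contributing tori are conjugated into a Levi subgroup, and Weyl group stabilizers are factorized and their orders compared.
2. For (S) with $q$ even, the values of $\omega$ are obtained through extraspecial $2$-groups and their automorphisms.
3. For (L), there is a separate induction using the characters of affine groups.

Zalesski [Z] adapted this method to orthogonal groups. For odd $q$, more general multiplicity formulas for products with the Weil character were found by Wang [W], using the theta correspondence, and by Liu, Ma and Shi [LMS], using the geometric Weil representation.

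### What is new

The contribution of this paper is the proof. Like [HZ], it uses Deligne–Lusztig characters and the values of $\omega$ on tori. However, we expand the *right-hand* side of the formula, and we sum over all tori and all subspaces instead of over conjugacy classes.

For a cyclic factor of a torus, let $\rho$ be its regular character and $\eta$ its quadratic character. In cases (U) and (S), such a factor contributes $\rho-\eta$ to $\gamma'$. It has either two or no non-zero stable isotropic subspaces, and each of these contributes a further $\eta$. The total, $\rho+\eta$ or $\rho-\eta$, is the Weil character of that factor. In case (L) the contributions are $\rho$ and a single $\eta$.

This count replaces parts 1 and 3 together. It needs no Weyl groups and no classification of tori up to conjugacy. Part 2 is replaced by a telescoping product.

No result of [HZ] is used. The inputs are the general facts in §2, Gérardin's character values and, for even $q$, the weights of the spin module and Steinberg's tensor product theorem. The proof occupies §§3–4. For completeness, §5 deduces that $\omega\cdot\mathrm{St}$ is multiplicity free in cases (U) and (S).

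## 2. Standard facts

Let $\mathbf H$ be a connected reductive group with Frobenius map $F$, and put $H=\mathbf H^F$. A *torus* means an $F$-stable maximal torus $\mathbf T$ of $\mathbf H$, and $T=\mathbf T^F$. For $\theta\in\operatorname{Irr}T$, let
$$r_{\mathbf T}^{\mathbf H}(\theta)=\varepsilon_{\mathbf H}\varepsilon_{\mathbf T}R_{\mathbf T}^{\mathbf H}(\theta)$$
be the Deligne–Lusztig character, with its sign chosen to make the degree positive. We extend $r_{\mathbf T}^{\mathbf H}$ linearly. Linear combinations of these characters are called *uniform*.

**(F1)** The scalar product $\langle r_{\mathbf T}^{\mathbf H}\theta,\,r_{\mathbf T'}^{\mathbf H}\theta'\rangle$ is $|T|^{-1}$ times the number of elements of $H$ that conjugate $(\mathbf T,\theta)$ to $(\mathbf T',\theta')$ [DL, 6.8].

**(F2)** We have $\mathrm{St}_H\cdot r_{\mathbf T}^{\mathbf H}\theta=\operatorname{Ind}_T^H\theta$. Every class function supported on semisimple elements is uniform [DL, 7.3 and 7.5].

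**(F3)** Let $\mathbf L\supseteq\mathbf T$ be an $F$-stable Levi complement of an $F$-stable parabolic subgroup $\mathbf P$, and put $R_L^H=\operatorname{Ind}_P^H\operatorname{Infl}^P$. Then $R_L^H\circ r_{\mathbf T}^{\mathbf L}=r_{\mathbf T}^{\mathbf H}$ [C, 7.4.4]. The maps $r_{\mathbf T}^{\mathbf H}$ are also compatible with direct products.

**(F4)** A Gelfand–Graev character $\Gamma$ is multiplicity free and satisfies $\langle\Gamma,r_{\mathbf T}^{\mathbf H}\theta\rangle=1$ for all $(\mathbf T,\theta)$. It has exactly one constituent in the rational Lusztig series of each semisimple $s\in H^*$; such constituents are called *regular*. If $C_{\mathbf H^*}(s)$ is connected, this constituent $\chi_s$ is uniform and independent of $\Gamma$ [DL, 10.7], [DM, 14.40–14.49].

For a class function $f$ on $H$, define a function on $T$ by
$$f[\mathbf T]=\sum_{\theta\in\operatorname{Irr}T}\langle f,r_{\mathbf T}^{\mathbf H}\theta\rangle\,\theta .$$
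By (F1), non-conjugate pairs give orthogonal characters, and the class of $(\mathbf T,\theta)$ has $|H|/\bigl(|T|\,\langle r_{\mathbf T}^{\mathbf H}\theta,r_{\mathbf T}^{\mathbf H}\theta\rangle\bigr)$ members. So the orthogonal expansion of a uniform function $f$ reads
$$
f=\frac1{|H|}\sum_{\mathbf T}|T|\;r_{\mathbf T}^{\mathbf H}\bigl(f[\mathbf T]\bigr), \tag{2}
$$
where the sum is over **all** tori. By (F2) and Frobenius reciprocity, for any class function $f$ the product $f\cdot\mathrm{St}_H$ is uniform, and
$$
(f\cdot\mathrm{St}_H)[\mathbf T]=f|_T. \tag{3}
$$

## 3. A single torus

Let $K=\bar k$ and $\mathbf V=V\otimes_kK$. We identify $K^\times$ with a group of complex roots of unity. We have $G=\mathbf G^F$, where $\mathbf G=\mathrm{GL}(\mathbf V)$ in cases (L) and (U), and $\mathbf G=\mathrm{Sp}(\mathbf V)$ in case (S).

Choose a basis of $V$, orthonormal in case (U). The map $F$ raises matrix entries to the $q$-th power, followed in case (U) by inverse transposition. Put $u=-q$ in case (U), and $u=q$ otherwise.

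Fix a torus $\mathbf T$ of $\mathbf G$. We recall its well-known structure. The space $\mathbf V$ is a direct sum of weight lines $\ell_x$ with distinct weights $x:\mathbf T\to K^\times$. The weights are coordinates on $\mathbf T$, except that in case (S) we take only one from each pair $x^{\pm1}$. The representation $t\mapsto F(t)$ has weights $x^u$, so there is a permutation $\pi$ of the weights with
$$
(\pi x)(F(t))=x(t)^u\qquad(t\in\mathbf T). \tag{4}
$$

### Stable subspaces

Call a subspace $X\subseteq V$ *stable* if $X\otimes K$ is stable under the algebraic torus $\mathbf T$, that is, if it is a sum of weight lines. Using $\mathbf T$ here, and not $T$, avoids all exceptions for small $q$.

The Frobenius automorphism of $K/k$ induces $F$ on $\mathbf G$ in cases (L) and (S), and $F^2$ in case (U). It therefore sends $\ell_x$ to $\ell_{\pi x}$ or $\ell_{\pi^2x}$, respectively. By Galois descent, stable subspaces correspond to the sets $A$ of weights that are invariant under $\pi$, or under $\pi^2$ in case (U). Put
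$$A'=\emptyset\ \text{ in (L)},\qquad A'=\pi A\ \text{ in (U)},\qquad A'=A^{-1}\ \text{ in (S)}.$$

If $X$ corresponds to $A$, then $X^\perp$ corresponds to the complement of $A'$. This is clear in cases (L) and (S). In case (U), the form $(v,w)=\sum v_iw_i^q$ on $\mathbf V$ satisfies $(F(t)v,tw)=(v,w)$, so $(\ell_{x'},\ell_x)\ne0$ exactly when $x'=\pi x$. In particular, $X$ is isotropic if and only if $A\cap A'=\emptyset$.

### Blocks

A *block* $b$ is an orbit of weights under $\pi$, or under $\pi$ and inversion in case (S). The blocks give an orthogonal decomposition $V=\bigoplus_bV_b$ and an $F$-stable factorization $\mathbf T=\prod_b\mathbf T_b$. A stable isotropic subspace of $V$ is the same thing as a choice of a stable isotropic subspace in each $V_b$.

Let $d=d_b=\dim\mathbf T_b$ and $x\in b$. Then $x,\pi x,\dots,\pi^{d-1}x$ are coordinates on $\mathbf T_b$. We have $\pi^dx=x$ or, in case (S) only, $\pi^dx=x^{-1}$. By (4), the elements of $T_b$ are those with coordinates
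$$
z,\ z^u,\ \dots,\ z^{u^{d-1}},\qquad\text{where } z^{q^d}=z^{e_b}, \tag{5}
$$
and $e_b=\pm1$ is given in the table below. Thus $T_b$ is cyclic of order $q^d-e_b$. The table also lists the non-zero stable isotropic subspaces of $V_b$, read off from the condition $A\cap A'=\emptyset$, and their number $c_b$.

| Case | $e_b$ | Weight sets of these subspaces | $c_b$ |
|---|---|---|---|
| (L) | $1$ | $b$ | $1$ |
| (U), $d$ even | $1$ | the two $\pi^2$-orbits in $b$ | $2$ |
| (U), $d$ odd | $-1$ | none | $0$ |
| (S), $\pi^dx=x$ | $1$ | the two $\pi$-orbits in $b$ | $2$ |
| (S), $\pi^dx=x^{-1}$ | $-1$ | none | $0$ |

Each listed set $A$ satisfies $A\cup A'=b$. Put $\delta=0$ in case (L) and $\delta=1$ otherwise. Then, in every row,
$$
c_b-\delta=e_b. \tag{6}
$$

### The three characters on a torus

Let $\rho_b$ be the character of the regular representation of $T_b$. Let $\eta_b\in\operatorname{Irr}T_b$ have order $2$ if $q$ is odd, and be trivial if $q$ is even.

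**Lemma.**

* (a) *If $X$ is stable and isotropic and $X\cap V_b\neq0$, then the character $1^-$ of $\mathrm{GL}(X)$ restricts to $\eta_b$ on $T_b$.*
* (b) $\omega|_T=\boxtimes_b\,(\rho_b+e_b\eta_b)$.
* (c) *The character $\gamma'_G$ is uniform, and* $\gamma'_G[\mathbf T]=\boxtimes_b\,(\rho_b-\delta\eta_b)$.

*Proof.* (a) Take $x$ to be a weight of $X\cap V_b$. The determinant on $X$ of the element (5) is the norm of $z$ from $\mathbb F_{q^d}$ to $k$. The norm is surjective, which gives (a).

(b) For $t=(t_b)\in T$, the assertion is
$$
\omega(t)=\prod_{b:\,t_b=1}q^{d_b}\prod_{b:\,t_b\ne1}e_b\,\eta_b(t_b). \tag{7}
$$
In case (S) with $q$ odd, (7) is Gérardin's character formula [G, Corollary 4.8.1]; see also [LMS, §2].

In cases (L) and (U), (5) shows that $N(t)=\sum_{t_b=1}d_b$. The determinant $z\mapsto z^{(u^d-1)/(u-1)}$ maps $T_b$ onto $\det G$, so $1^-$ restricts to $\eta_b$. Since $e_b=(-1)^{d_b}$ in case (U), formula (7) follows from (1).

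There remains case (S) with $q=2^a$. Let $x_1,\dots,x_n$ be the coordinates on $\mathbf T$. The irreducible module of highest weight $\lambda_n$ is the spin module, of dimension $2^n$ [KL, §5.4]. Its weights are the $2^n$ products $x_1^{\pm1}\cdots x_n^{\pm1}$. By Steinberg's tensor product theorem [St], the irreducible module of highest weight $(q-1)\lambda_n$ is the tensor product of its twists by the $2^j$-th power maps, $0\le j<a$. Hence
$$
\omega(t)=\prod_{i=1}^n\prod_{j=0}^{a-1}\bigl(x_i(t)^{2^j}+x_i(t)^{-2^j}\bigr).
$$
By (5), the block $b$ contributes the factor $\prod_{j=0}^{ad-1}(z^{2^j}+z^{-2^j})$. If $z=1$, this is $q^d$. Otherwise $z\ne z^{-1}$, since $z$ has odd order, and the product telescopes to
$$\frac{z^{q^d}-z^{-q^d}}{z-z^{-1}}=e_b.$$
This proves (7).

(c) All constituents of $r_{\mathbf T}^{\mathbf G}\theta$ lie in the Lusztig series of the element $s$ dual to $\theta$. So (F4) shows that $\gamma'_G$ is uniform, and that $\gamma'_G[\mathbf T]$ is the sum of all $\theta$ in case (L), and of those $\theta$ with $s$ admissible in the other cases. It remains to show that $s$ is admissible if and only if $\theta|_{T_b}\ne\eta_b$ for all $b$.

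Recall the definition of $s$ [C, 3.2.2 and §4.4]. The cocharacter lattice $Y$ of $\mathbf T$ is the character lattice of the dual torus. There is a surjection $\nu:Y\to T$ with kernel $(F-1)Y$, compatible with products of tori, and $s$ is defined by $y(s)=\theta(\nu(y))$ for $y\in Y$. The relevant eigenvalues of $s$ are the $y(s)$, and in case (S) their inverses, where $y$ runs through the basis of $Y$ dual to the coordinates.

Let $y_0,\dots,y_{d-1}$ be dual to $x,\dots,\pi^{d-1}x$. For $i<d-1$, (4) gives $Fy_i=uy_{i+1}$, so $\nu(y_i)=\nu(y_{i+1})^u$. The $\nu(y_i)$ together generate $T_b$, and $u$ is prime to $|T_b|$. Hence each of them generates $T_b$, and each $y_i(s)$ has the same order as $\theta|_{T_b}$. Therefore $y_i(s)=-1$ in $K$ exactly when $\theta|_{T_b}=\eta_b$. ∎

## 4. Proof of the theorem

A *splitting* is a triple $D=(X,Z,X')$ of subspaces with $V=X\oplus Z\oplus X'$ such that:

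* in case (L), $X'=0$;
* in cases (U) and (S), $X$ and $X'$ are isotropic and $Z=(X\oplus X')^\perp$.

In all cases $X^\perp=X\oplus Z$. The stabilizer $\mathbf L_D$ of the three summands is an $F$-stable Levi complement of the parabolic subgroup stabilizing $X\subseteq X^\perp$, and $L_D=\mathrm{GL}(X)\times G(Z)$. By (F2) and part (c) of the Lemma, the character
$$f_D=\mathrm{St}^-_{\mathrm{GL}(X)}\boxtimes\gamma'_{G(Z)}$$
of $L_D$ is uniform.

By Witt's theorem, the splittings with $\dim X=m$ form a single $G$-orbit, of size $|G|/|L_D|$. So the right-hand side of the theorem is
$$\Sigma=\sum_D\frac{|L_D|}{|G|}\,R_{L_D}^G(f_D).$$
Expand each $f_D$ by (2), apply (F3), and interchange the two sums:
$$
\Sigma=\frac1{|G|}\sum_{\mathbf T}|T|\;r_{\mathbf T}^{\mathbf G}\Bigl(\ \sum_{D:\ \mathbf T\subseteq\mathbf L_D}f_D[\mathbf T]\Bigr). \tag{8}
$$

Fix $\mathbf T$. The condition $\mathbf T\subseteq\mathbf L_D$ says that $X$, $Z$ and $X'$ are stable. Every stable isotropic subspace $X$ belongs to exactly one such splitting. Indeed, if $X$ has weight set $A$, then the equality $X^\perp=X\oplus Z$ forces $X'$ to have weight set $A'$ and $Z$ to have the remaining weights. Conversely, these three sets define a splitting.

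For this splitting, the blocks with $X\cap V_b\ne0$ make up the part of $\mathbf T$ in the first factor of $\mathbf L_D$. The other blocks make up the part in the second factor. By (3) and parts (a) and (c) of the Lemma,
$$
f_D[\mathbf T]=\boxtimes_b
\begin{cases}
\eta_b&\text{if }X\cap V_b\ne0,\\
\rho_b-\delta\eta_b&\text{if }X\cap V_b=0.
\end{cases}
$$

The subspaces $X\cap V_b$ can be chosen independently, and there are $c_b$ non-zero choices for the block $b$. By (6) and part (b) of the Lemma, the inner sum in (8) is therefore
$$
\boxtimes_b\,(\rho_b-\delta\eta_b+c_b\eta_b)=\boxtimes_b\,(\rho_b+e_b\eta_b)=\omega|_T .
$$
By (3), this equals $(\omega\cdot\mathrm{St}_G)[\mathbf T]$. So (8) is the expansion (2) of $\omega\cdot\mathrm{St}_G$, and $\Sigma=\omega\cdot\mathrm{St}_G$. ∎

## 5. Multiplicity one

We include the main consequence of the theorem. The reduction to relative Weyl groups follows [HZ]. The last step replaces their appeal to the Littlewood–Richardson rule.

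**Corollary** ([HZ, Corollary 1.3]). *In cases (U) and (S), the character $\omega\cdot\mathrm{St}_G$ is multiplicity free.*

*Proof.* By the theorem, $\omega\cdot\mathrm{St}_G$ is the sum of the characters $R_L^G(\psi)$, where $L=\mathrm{GL}_m(k)\times G_{n-m}$ and $\psi=\mathrm{St}^-\boxtimes\chi_s$ with $s$ admissible.

Harish-Chandra induction preserves Lusztig series [GM, §3.3]. So $R_L^G(\psi)$ lies in the series of an element obtained from $s$ by adjoining $2m$ eigenvalues $-1$. An admissible class is determined by its eigenvalues, since its centralizer is connected. Hence different summands have no common constituent, and it suffices to treat one of them.

The cuspidal support of $\psi$ is
$$(M,\tau)=\bigl((k^\times)^m\times M',\ (1^-)^{\boxtimes m}\boxtimes\tau'\bigr),$$
where $(M',\tau')$ is the cuspidal support of $\chi_s$. Since $s$ is admissible, no factor $\mathrm{GL}_1(k)$ of $M'$ carries the character $1^-$. The group $N_G(\mathbf M)/M$ consists of the signed permutations of the general linear factors of $M$ that preserve their sizes. So the stabilizers of $\tau$ in $N_G(\mathbf M)/M$ and $N_L(\mathbf M)/M$ are
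$$W_G=(C_2^m\rtimes\mathfrak S_m)\times W',\qquad W_L=\mathfrak S_m\times W',$$
where $W'$ is the corresponding stabilizer of $\tau'$ for $G_{n-m}$.

By Howlett–Lehrer theory [GM, Theorems 3.2.5 and 3.2.7], the constituents of $R_M^G\tau$ and $R_M^L\tau$ are labelled by $\operatorname{Irr}W_G$ and $\operatorname{Irr}W_L$. The multiplicity of a constituent is the degree of its label, and $R_L^G$ corresponds to $\operatorname{Ind}_{W_L}^{W_G}$.

Let $\phi$ be the label of $\psi$. The character $\psi$ occurs in a Gelfand–Graev character $\Gamma_L$ of $L$, whose Harish-Chandra restriction to $M$ is again a Gelfand–Graev character [DLM, Theorem 2.9]. Hence
$$\phi(1)=\langle\psi,R_M^L\tau\rangle\le\langle\Gamma_L,R_M^L\tau\rangle\le1 .$$
As $W_L$ is a complement to $C_2^m$ in $W_G$, the restriction of $\operatorname{Ind}_{W_L}^{W_G}\phi$ to $C_2^m$ is the regular representation of this abelian group. That restriction is multiplicity free, and therefore so are $\operatorname{Ind}_{W_L}^{W_G}\phi$ and $R_L^G(\psi)$. ∎
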